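\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,microtype,hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\qf}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Bitangents to plane quartics via asymptotes]{Bitangents to plane quartics via asymptotes: reciprocity and tropical $\mathbb{A}^1$-enumeration}
\author{Claude}
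\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markwig, Payne, and Shaw proved that each bitangent class of a generic tropicalized quartic contributes either $2\HH$ or a sum of four monomial forms to the $\mathbb{A}^1$-enumeration of bitangents. Their proof goes through the classification of bitangent classes. We give a proof that neither uses this classification nor computes any bitangent. A residue theorem for quadratic forms expresses the contribution of a class in terms of the four asymptotes of the quartic, and the asymptotes can be read off from the Newton subdivision.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Once a line at infinity is fixed, each bitangent to a smooth plane quartic carries a quadratic form, introduced by Larson and Vogt \cite{LV21}. If the quartic has smooth tropicalization, its 28 bitangents fall into seven groups of four, one for each class of tropical bitangents. We give a short computation of the sum of the forms in each group.

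We work in the setting of \cite{MPS}. The field $K$ is Henselian for a real valuation that has $2$-divisible value group and admits a section, and its residue field $k$ has characteristic different from $2$. The quartic $C=V(Q)$, where $Q=\sum A_{ij}x^iy^jz^{4-i-j}$, is smooth, and so is its tropicalization $\Gamma$. The line at infinity is $L_\infty=V(z)$. We write $a_{ij}\in k^\times$ for the initial of $A_{ij}$, and $\mult_{\GW}(S)\in\GW(K)$ for the contribution of a bitangent class $S$.

\subsection*{The contribution of a tropical bitangent class}
Our goal is the main result of Markwig, Payne, and Shaw \cite[Theorem~4.23; see also Theorems~1.4 and~1.7]{MPS}, in the following form.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:mainintro}
Suppose that $\Gamma$ is generic, and let $S$ be a bitangent class. Then
\[
\mult_{\GW}(S)=\qf{\mu_1}+\qf{\mu_2}+\qf{\mu_3}+\qf{\mu_4},
\]
where the $\mu_i$ are monomials in the $a_{ij}$, with coefficients in $\{\pm1,\pm2,6\}$, that depend only on $\Gamma$ and $S$. Hence $\Gamma$ and the square classes of the $a_{ij}$ determine the $\mathbb{A}^1$-enumerative count of bitangents.

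If $S$ does not contain the endpoint of a diagonal leg of $\Gamma$, then $\mult_{\GW}(S)=2\HH$. This applies to every compact class.
\end{theorem}

For $\operatorname{char}k\neq3$, the genericity we need follows from that assumed in \cite{MPS}; see Remark~\ref{rem:generic}. For $\operatorname{char}k=3$ we exclude one further coincidence of lengths. This cannot be avoided, since the statement is otherwise false (Example~\ref{ex:three}).

\subsection*{Asymptotes and reciprocity}
The proof in \cite{MPS} starts from the 41 shapes of bitangent classes found by Cueto and Markwig \cite{CM23}. It refines the generic shapes according to their position relative to $L_\infty$ and solves local lifting equations in each case. We replace this analysis by one formula.

The curve $C$ meets $L_\infty$ in four rational points $R_0,\dots,R_3$. We call the tangent line $T_j$ at $R_j$ an \emph{asymptote}. It meets $C$ in $2R_j$ and two residual points. Let $D_j$ be the discriminant of the binary quadratic form defining the residual points; it is well defined up to nonzero squares. We have $D_j=0$ exactly when $T_j$ is a bitangent, so the count of Larson and Vogt is defined exactly when all $D_j$ are nonzero.

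\begin{theorem}[Theorem \ref{thm:class}]\label{thm:classintro}
If all $D_j$ are nonzero, then every bitangent class $S$ satisfies
\[
\mult_{\GW}(S)=2\HH+\sum_{j\,:\,\Trop(T_j)\in S}\big(\qf{2}-\qf{2D_j}\big).
\]
\end{theorem}

No genericity is needed here. We first prove, over an arbitrary field, an identity between all 28 bitangents and all four asymptotes. In it, each line is weighted by the values of its equation at some rational points of $C$. We then choose these points so that the weights separate the bitangent classes. Theorem~\ref{thm:mainintro} follows by looking at the four triangles along the diagonal side of the Newton polygon.

\subsection*{Relation to earlier work}
The residue theorem we use is due to Geyer, Harder, Knebusch, and Scharlau \cite{GHKS}, and the description of the form of a bitangent as a Jacobian goes back to \cite{LV21}. Over the reals, the closest result is Blomme's projective version of the Fabricius-Bjerre formula \cite{Blo24}, where the tangents at infinity enter the total signed count. Cycles modulo $2$ are used by Zharkov \cite{Zha10} to describe tropical theta characteristics, and the tropical convexity behind Lemma~\ref{lem:parity} appears in \cite{CM23}. Our weights are analogous to the signs that distinguish components of the real avoidance locus, which is compared with the tropical classes in \cite{MPSb}. None of our proofs uses a result of \cite{MPS} or \cite{CM23}, and we do not treat the rationality theorems of those papers.

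\subsection*{Organization of this paper}
Section~\ref{sec:prelim} fixes conventions and shows that slopes modulo $2$ determine the class of a tropical bitangent. Section~\ref{sec:weighted} proves the weighted identity. Section~\ref{sec:class} proves the two theorems above, and Section~\ref{sec:real} deduces the real signed count.

\section{Preliminaries}\label{sec:prelim}

\subsection{Field conventions}
We denote the section of the valuation by $v\mapsto t^v$. The initial of $A\in K^\times$ is the residue of $At^{-\val A}$. We write $A\sim B$ if $A/B-1$ has positive valuation, and $A\equiv B$ if $A/B$ is a nonzero square. In a Henselian field of residue characteristic not $2$, the first relation implies the second. Every $t^v$ is a square, so taking initials identifies $K^\times/(K^\times)^2$ with $k^\times/(k^\times)^2$. In this way each $a\in k^\times$ defines a class $\qf a\in\GW(K)$.

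\subsection{Tropical bitangents and their classes}
We tropicalize by $-\val$, with coordinates $(X,Y)$ on $\mathbb{R}^2$. Thus $\Gamma$ is the corner locus of $\max(iX+jY-\val A_{ij})$, and is dual to a unimodular triangulation of the Newton triangle. Each region of $\mathbb{R}^2\setminus\Gamma$ is labeled by the monomial that dominates on it. The unbounded edges, or \emph{legs}, have directions $(-1,0)$, $(0,-1)$, and $(1,1)$. We call these horizontal, vertical, and diagonal.

A tropical line $\Lambda$ is the corner locus of a function $\psi=\max(X+\psi_1,Y+\psi_2,\psi_3)$ with $\psi_i\in\mathbb{R}$, and we identify it with its vertex. If one coefficient of an algebraic line vanishes, we replace the corresponding $\psi_i=-\infty$ by a very negative number. This changes neither $\psi|_\Gamma$ nor $\Gamma\cap\Lambda$.

The stable intersection multiplicity of $\Gamma$ and $\Lambda$ at a point is the sum of the outgoing slopes, along either curve, of the function defining the other. The multiplicities add up to $4$. The line $\Lambda$ is a \emph{tropical bitangent} if each component of $\Gamma\cap\Lambda$ has even total multiplicity. A \emph{bitangent class} is a connected component of the set of tropical bitangents. We use two known results.

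\begin{theorem}[{\cite[Theorem~6.4]{OR13}}]\label{thm:OR}
Let $L$ be a line over $\overline K$ other than a coordinate axis. The total multiplicity of a component of $\Gamma\cap\Trop(L)$ equals the number of points of $C\cap L$, counted with multiplicity, that tropicalize into its closure in the tropical projective plane.
\end{theorem}

The coordinate axes are transverse to $C$, so it follows that every bitangent tropicalizes to a tropical bitangent.

\begin{theorem}[{\cite[Theorem~3.9]{BLMPR}, \cite[Theorem~1.1]{JL18}}]\label{thm:four}
There are seven bitangent classes. Each contains the tropicalizations of exactly four of the 28 bitangents over $\overline K$.
\end{theorem}

See also \cite{CJ17,LM20}. We use this theorem only to know that $\mult_{\GW}(S)$ has rank four.

\subsection{Slopes modulo two}

\begin{lemma}\label{lem:parity}
Let $\Lambda$ and $\Lambda'$ be tropical bitangents, defined by $\psi$ and $\psi'$. If the slopes of $\psi$ and $\psi'$ along $\Gamma\setminus(\Lambda\cup\Lambda')$ agree modulo $2$, then $\Lambda$ and $\Lambda'$ lie in the same class.
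\end{lemma}

\begin{proof}
For any tropical line $\Lambda$, let $o(\Lambda)$ be the $1$-chain modulo $2$ formed by the segments and rays of $\Gamma$ on which its defining function has odd slope. Far out on the legs, this chain is independent of $\Lambda$. Its boundary consists of the points of odd intersection multiplicity. The line is a bitangent exactly when these points can be joined in pairs by paths in $\Gamma\cap\Lambda$. Equivalently, $o(\Lambda)$ agrees, outside a compact subset of $\Lambda$, with a chain on $\Gamma$ without boundary.

Let $\gamma$ and $\gamma'$ be such chains for the given lines. By hypothesis, $\gamma+\gamma'$ is a compact cycle supported on $\Lambda\cup\Lambda'$. This union is a tropical conic. It contains no cycle, because the Newton polygon of a conic has no interior lattice point. Hence $\gamma=\gamma'$.

The functions $\max(\psi,\psi'+s)$, for $s\in\mathbb{R}$, define a path of tropical lines $\Lambda_s$ from $\Lambda$ to $\Lambda'$. At a point off $\Lambda_s$, the term attaining the maximum is strictly dominant in $\psi$ or in $\psi'+s$. So $o(\Lambda_s)$ agrees with $\gamma$ off $\Lambda_s$, as well as far out on the legs. Therefore every $\Lambda_s$ is a bitangent.
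\end{proof}

\section{A weighted $\mathbb{A}^1$-enumeration of bitangents}\label{sec:weighted}

In this section, $F$ is any field of characteristic not $2$. We write $\HH=\qf1+\qf{-1}$, and $\W(F)=\GW(F)/\mathbb{Z}\HH$ for the Witt ring, in which $\qf{-a}=-\qf a$. An element of $\GW(F)$ is determined by its rank and its image in $\W(F)$. By theorems of Springer, $\W(F)$ injects into the Witt ring of $F(\!(s)\!)$ and into that of any extension of odd degree \cite[Chapters~VI and~VII]{Lam05}.

\subsection{Residues in the Witt ring}
Suppose $F$ is perfect. Let $\eta$ be a rational differential on a smooth projective curve over $F$, nonzero on every component. At a closed point $\xi$ with uniformizer $\pi$, write $\eta=u\pi^d\,d\pi$ with $u$ a unit. Put
\[
\partial_\xi\eta=\Tr_{F(\xi)|F}\qf{u(\xi)}\quad\text{for $d$ odd},\qquad
\partial_\xi\eta=0\quad\text{for $d$ even}.
\]
This does not depend on $\pi$. It is unchanged if $\eta$ is multiplied by a function that is a nonzero square in the completion at $\xi$. The following is the rank one case of \cite{GHKS}; we include its short proof.

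\begin{lemma}\label{lem:residue}
We have $\sum_\xi\partial_\xi\eta=0$ in $\W(F)$.
\end{lemma}

\begin{proof}
Write $\ddiv\eta=2E-Z$, where $E=\sum e_\xi\,\xi$ and $Z$ is the reduced divisor of points of odd order. The sum in question is a form on $V=\bigoplus_{\xi\in Z}F(\xi)$. Map $H^0(E)$ to $V$ by $\phi\mapsto\big((\pi^{e_\xi}\phi)(\xi)\big)_\xi$. The value of the form on the image of $\phi$ is the sum of the ordinary residues of $\phi^2\eta$, which is zero. Since $E-Z=\ddiv\eta-E$, the Riemann--Roch theorem shows that the image has dimension
\[
h^0(E)-h^0(E-Z)=\deg E-\tfrac12\deg\ddiv\eta=\tfrac12\dim V.
\]
Hence the form is hyperbolic.
\end{proof}

\subsection{The Qtype as a Jacobian}
Let $C=V(Q)$ be a smooth quartic over $F$ that meets $L_\infty$ in four distinct rational points $R_j$, and assume that all $D_j$ are nonzero. Put $f=Q(x,y,1)$. We regard a bitangent as a closed point $L$ of the dual plane, with residue field $F_L$. Let $P,P'$ be its points of tangency, and let $\partial_L$ be a derivative in a direction transverse to $L$, defined over $F_L$. Following \cite{LV21}, the \emph{Qtype} of $L$ is $\qf{q(L)}$, where
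\[
q(L)=\partial_Lf(P)\,\partial_Lf(P'),\qquad\text{and}\qquad \mult_{\GW}(L)=\Tr_{F_L|F}\qf{q(L)}.
\]

Let $U$ be the open set of lines that contain none of the $R_j$. It contains all bitangents. On the chart of lines $y=mx+n$, we restrict $f$ and complete the square:
\begin{equation}\label{eq:square}
f(x,mx+n)=cx^4+c_1x^3+c_2x^2+c_3x+c_4=c\,h(x)^2+rx+\lambda,
\end{equation}
where $h=x^2+h_1x+h_2$. The coefficient $c=Q(1,m,0)$ is invertible on $U$, and
\begin{equation}\label{eq:coefficients}
h_1=\frac{c_1}{2c},\qquad h_2=\frac{c_2-ch_1^2}{2c},\qquad r=c_3-c_1h_2,\qquad \lambda=c_4-ch_2^2.
\end{equation}
The bitangents are the solutions of $r=\lambda=0$. At the asymptote $T_j$ we have $c=c_1=0$ and $D_j=c_3^2-4c_2c_4$.

\begin{lemma}\label{lem:jacobian}
At a bitangent, $dr\wedge d\lambda=f_y(P)f_y(P')\,dm\wedge dn$. In particular, the bitangents are simple solutions of $r=\lambda=0$.
\end{lemma}

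\begin{proof}
Differentiating \eqref{eq:square} gives $xf_y=r_mx+\lambda_m$ and $f_y=r_nx+\lambda_n$ in $F_L[x]/(h)$. Thus $r_m\lambda_n-r_n\lambda_m$ is the determinant of multiplication by $f_y$ on this algebra, which is $f_y(P)f_y(P')$. It is nonzero because $C$ is smooth.
\end{proof}

\subsection{Bitangents and asymptotes}
Let $B_1,\dots,B_{2N}$ be $F$-rational points of the affine curve $f=0$, none of them on a bitangent or an asymptote. For a line $L$ with affine equation $\ell$, put
\[
g(L)=\ell(B_1)\cdots\ell(B_{2N}).
\]
Rescaling $\ell$ multiplies $g(L)$ by a square.

\begin{theorem}\label{thm:weighted}
In $\W(F)$ we have
\[
\sum_{L\text{ bitangent}}\Tr_{F_L|F}\qf{g(L)\,q(L)}=\sum_{j=0}^3\qf{g(T_j)}\big(\qf2-\qf{2D_j}\big).
\]
\end{theorem}

\begin{proof}
We will apply Lemma~\ref{lem:residue} to two differentials on the curve $M=\{r=0\}\subset U$. Take $\ell=y-mx-n$, define $\omega$ on the smooth locus of $M$ by $dr\wedge\omega=dm\wedge dn$, and put
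\[
\eta_1=g\lambda\,\omega,\qquad \eta_2=gc\,\omega.
\]
Every line other than $L_\infty$ lies in our chart or in the chart obtained by exchanging $x$ and $y$, which has coordinates $(1/m,-n/m)$. Passing to the second chart replaces $r$ by $r/m$. On $M$, it replaces $c,\lambda,\omega,g$ by $c/m^4,\lambda,\omega/m^2,g/m^{2N}$. So $M$ is well defined, the $\eta_i$ are well defined up to squares, and by symmetry we may do all local computations in the first chart.

\smallskip\noindent\emph{Step 1: we may assume that $M$ is smooth, that $c_2\ne0$ at each $T_j$, and that $F$ is perfect.}
Replace $F$ by $F(\!(s)\!)$ and $f$ by $f+b$, where $b$ has degree at most $2$ and coefficients in $sF[\![s]\!]$. The $R_j$ and $T_j$ do not move. The points $B_i$ deform by Hensel's lemma, and so do the 28 bitangents, by Lemma~\ref{lem:jacobian}. The new values of $g$, $q$, and $D_j$ are units reducing to the old ones, so they have the same square classes. It therefore suffices to treat $f+b$, and we may take $b$ outside any proper Zariski closed set.

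For general $b$ we have $c_2\neq0$ at each $T_j$. To see that $M$ is smooth, note that $r$ is affine-linear in $b$. Fix a line $\ell_0=y-m_0x-n_0$ in $U$. The choices $b=x$, $\ell_0$, $x\ell_0$ change $r$ by
\[
1,\qquad m-m_0,\qquad (n-n_0)-h_1(m-m_0).
\]
So a singularity of $M$ at this line imposes three independent conditions on $b$. As $U$ is a surface, $M$ is smooth for general $b$. Finally we pass to the perfect closure, which is a union of extensions of odd degree.

\smallskip
Discard any component of $M$ on which $g$ vanishes identically; its closure contains no bitangent and no asymptote. Let $\overline M$ be the smooth projective model of what remains. Each closed point $\xi\in\overline M$ lies over a line $L_\xi$, and we compute $\rho_\xi=\partial_\xi\eta_1+\partial_\xi\eta_2$. Since $\qf u+\qf{-u}=0$,
\begin{equation}\label{eq:cancel}
\rho_\xi=0\quad\text{if $-c\lambda$ is a square in the completion at $\xi$.}
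\end{equation}
By \eqref{eq:square}, a point $(x,y)$ of $C$ on a line of $M$ satisfies
\begin{equation}\label{eq:point}
-c\lambda=\big(c\,h(x)\big)^2.
\end{equation}

\smallskip\noindent\emph{Step 2: points of $M$.}
Here $c$ and $\omega$ have order zero. If $L_\xi$ is a bitangent $L$, then $\lambda$ is a uniformizer and $d\lambda=q(L)\,\omega$ at $\xi$, by Lemma~\ref{lem:jacobian}. Hence $\rho_\xi=\Tr_{F_L|F}\qf{g(L)q(L)}$. If $L_\xi$ contains some $B_i$, then \eqref{eq:point} shows that the value of $-c\lambda$ at $\xi$ is a nonzero square, so $\rho_\xi=0$ by \eqref{eq:cancel}. At all other points of $M$, both differentials have order zero.

\smallskip\noindent\emph{Step 3: points over $L_\infty$.}
The line $L_\infty$ meets $C$ transversally in rational points. By Hensel's lemma, the generic line of $\overline M$ meets $C$ in a point defined over the completion at $\xi$. So $\rho_\xi=0$, by \eqref{eq:point} and \eqref{eq:cancel}.

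\smallskip\noindent\emph{Step 4: points over a line $L_\xi\ne L_\infty$ through $R_j$.}
By \eqref{eq:coefficients}, the curve $M$ has equation
\[
G:=8c^2r=c_1^3-4cc_1c_2+8c^2c_3=0.
\]
As $c$ vanishes at $L_\xi$, so does $c_1$, and hence $L_\xi=T_j$. Put $c'=dc/dm$. Then $\partial c_1/\partial n=c'$, so $dc\wedge dc_1=c'^2\,dm\wedge dn$. The roots of $c$ are simple, so $c$ and $c_1$ are local coordinates at $T_j$. The quadratic part of $G$ is $4c(2c_3c-c_2c_1)$. Thus $G=0$ has a node at $T_j$ with two rational branches.

On the branch tangent to $c_2c_1=2c_3c$, the function $h_1$ is regular. Then $-c\lambda=(ch_2)^2-cc_4$ takes the value $c_2^2/4$, and $\rho_\xi=0$.

On the branch tangent to $c=0$, the function $\pi=c_1$ is a uniformizer. Up to terms of higher order in $\pi$, we have
\[
c=\frac{\pi^2}{4c_2},\qquad
\lambda=c_4-\frac{c\,c_3^2}{\pi^2}=-\frac{D_j}{4c_2},\qquad
\omega=\frac{8c^2}{c'^2}\,\frac{dc_1}{\partial G/\partial c}=-\frac{2c^2}{c_2c'^2}\,\frac{d\pi}{\pi}.
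\]
Up to squares in the completion, $\eta_1=2D_j\,g(T_j)\,d\pi/\pi$ and $\eta_2=-2g(T_j)\,d\pi/\pi$. Hence $\rho_\xi=\qf{g(T_j)}(\qf{2D_j}-\qf2)$.

\smallskip
The theorem now follows from $\sum_\xi\rho_\xi=0$.
\end{proof}

\section{The $\GW$-multiplicity of a bitangent class}\label{sec:class}

We return to the field $K$. By definition, $\mult_{\GW}(S)$ is the sum of $\mult_{\GW}(L)$ over the bitangents $L$ with $\Trop(L)\in S$.

\subsection{Tropicalized asymptotes}
For $0\le j\le3$, let $v_j$ be the endpoint of the diagonal leg dual to the segment from $(4-j,j)$ to $(3-j,j+1)$. By unimodularity, the third corner of the triangle dual to $v_j$ is $(3-i,i)$ for some $i=i_j\in\{0,1,2,3\}$. Let $\Lambda_j$ be the tropical line with vertex $v_j$.

\begin{lemma}\label{lem:asymptote}
The points $R_j$ are distinct and $K$-rational. Suitably numbered, the asymptotes are $y=m_jx+n_j$, where
\begin{equation}\label{eq:mn}
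m_j\sim-\frac{A_{4-j,j}}{A_{3-j,j+1}},\qquad n_j\sim-\frac{A_{3-i,i}}{A_{3-j,j+1}}\,m_j^{\,i-j},
\end{equation}
and $\Trop(T_j)=\Lambda_j$. If $\Lambda_j$ is not a tropical bitangent, then $D_j$ is a nonzero square.
\end{lemma}

\begin{proof}
The Newton polygon of $c(m)=Q(1,m,0)$ has four segments of length one. So its roots $m_j$ lie in $K$ and have the stated form, and $c'(m_j)\sim A_{3-j,j+1}m_j^j$. Let $f_3$ be the cubic part of $f$. At $v_j$ we have $Y-X=-\val m_j$, and $x^{3-i}y^i$ strictly dominates the other cubic monomials. Hence $f_3(1,m_j)\sim A_{3-i,i}m_j^i$, and $n_j=-f_3(1,m_j)/c'(m_j)$ is as stated. By \eqref{eq:mn}, the three terms of $y-m_jx-n_j$ tie exactly where the three terms of $f$ dual to $v_j$ do. This gives $\Trop(T_j)=\Lambda_j$.

If some component of $\Gamma\cap\Lambda_j$ has odd multiplicity, then Theorem~\ref{thm:OR} shows that the two residual points have different tropicalizations. They are then distinct and not conjugate over $K$.
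\end{proof}

\begin{definition}[Genericity]\label{def:generic}
We call $\Gamma$ \emph{generic} if the following conditions hold.
\begin{enumerate}
\item[(G1)] If $\Lambda_j$ is a tropical bitangent, then a component of $\Gamma\cap\Lambda_j$ not containing $v_j$ contains no vertex of $\Gamma$.
\item[(G2)] If $|i_j-j|=3$, then the minimum of $\val(3)$ and the lattice lengths of the two bounded edges at $v_j$ is attained only once.
\end{enumerate}
Condition (G2) is automatic unless $\operatorname{char}k=3$.
\end{definition}

Exchanging $x$ and $y$ replaces $(j,i)$ by $(3-j,3-i)$, so it is enough to consider $j\le1$.

\begin{proposition}\label{prop:asymptote}
Let $j\in\{0,1\}$, and suppose that $\Lambda_j$ is a tropical bitangent.
\begin{enumerate}
\item The class of $\Lambda_j$ is unbounded and contains $\Lambda_0$.
\item If $\Gamma$ is generic, then $D_j$ is nonzero. Up to squares, it is a monomial in the coefficients of $Q$ that is determined by $\Gamma$ and has coefficient $\pm1$, $\pm2$, or $-3$. If moreover $j=1$, then $D_1\equiv-D_0$.
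\end{enumerate}
\end{proposition}

\begin{proof}
Follow the horizontal ray of $\Lambda_j$ from $v_j$. If $i\neq j$, it enters at once a region with $x$-exponent $3-\max(i,j)$. If $i=j$, it runs along an edge of $\Gamma$ and then, by unimodularity, enters a region with $x$-exponent $2-j$. This exponent is the total intersection multiplicity on the rest of the ray, so it must be even. That excludes $(j,i)=(0,2),(1,1),(1,2)$. The pair $(1,3)$ is excluded in the same way, because the vertical ray enters the region of $x^3y$. We are left with
\[
(j,i)=(0,0),\ (0,1),\ (1,0),\quad\text{where the exponent is $2$},
\]
and with $(j,i)=(0,3)$, where it is $0$. In case $(1,0)$, the segment from $(3,0)$ to $(3,1)$ is an edge of the triangulation. Then $i_0=0$, and a horizontal edge of $\Gamma$ runs from $v_1$ rightwards to $v_0$.

(1) Move the vertex of $\Lambda_j$ to the right. It passes through $v_0$ and then stays in the region of $x^4$. At each position, both a power of $x$ and a monomial of degree four attain the maximum at the vertex. So each of the vertical and diagonal rays is a leg of $\Gamma$ or meets $\Gamma$ at most in the vertex. The intersection with $\Gamma$ therefore consists of the unchanged part beyond the region found above, together with one further component. That component has even multiplicity, since the total is $4$. Hence all these lines are bitangents.

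(2) Suppose first that the exponent is $2$. By (G1), the second component of $\Gamma\cap\Lambda_j$ is a point where the horizontal ray crosses an edge. This edge is dual to a primitive segment from $(2,\alpha)$ to $(0,\beta)$, so $\alpha+\beta$ is odd. At the crossing, $n_j$ dominates $m_jx$, so the dominant terms of $f(x,m_jx+n_j)=c_2x^2+c_3x+c_4$ are $A_{2\alpha}n_j^\alpha x^2$ and $A_{0\beta}n_j^\beta$. Therefore
\begin{equation}\label{eq:D}
D_j\sim-4c_2c_4\equiv-A_{2\alpha}A_{0\beta}\,n_j,
\end{equation}
which is a monomial by \eqref{eq:mn}. If $j=1$, then $\Lambda_0$ and $\Lambda_1$ cross the same edge, and \eqref{eq:mn} gives $n_1\sim A_{30}/A_{31}\sim-n_0$. Thus $D_1\equiv-D_0$.

Now let $(j,i)=(0,3)$. Rescale $Q$ and the coordinates so that $A_{40}=-A_{31}=A_{03}=1$. This preserves the square class of $D_0$. The new coefficients $\epsilon=A_{22}$ and $\delta=A_{12}$ are, up to sign, Laurent monomials in the old ones. The points $(2,2)$ and $(1,2)$ are the only exponents at lattice distance one beyond a side of the triangle dual to $v_0$. So $\val\epsilon$ and $\val\delta$ are the two lengths in (G2). By convexity, the ten remaining coefficients lie in the ideal $I=(\epsilon,\delta)^2$ of the valuation ring. Modulo $I$, we get
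\[
Q(1,y,z)=1-y+\epsilon y^2+(y^3+\delta y^2)z,\qquad m_0=1+\epsilon.
\]
Parametrize $T_0$ by $y=m_0(1+\zeta)$ and $z=m_0\zeta/n_0$. The restriction of $Q$ is then a unit times $\zeta^2\big(\zeta^2+(3+\delta)\zeta+3+2\delta+\epsilon\big)$ modulo $I$. Up to the square of a unit,
\begin{equation}\label{eq:three}
D_0\in-(3+2\delta+4\epsilon)+I.
\end{equation}
If $\operatorname{char}k\ne3$, this gives $D_0\equiv-3$. In general (G2) gives $D_0\equiv-3$, $-2\delta$, or $-\epsilon$, according to which has the smallest valuation.
\end{proof}

\begin{remark}\label{rem:generic}
Condition (G1) follows from the genericity in \cite[Remark~2.17]{MPS}, which excludes unexpected alignments of vertices, where the bitangent shapes change. Indeed, suppose that (G1) fails for some $j\le1$. Then the exponent above is $2$, and the second component contains a vertex $w$ at the same height as $v_j$. Only monomials with $x$-exponent at most $2$ occur at $w$, whereas the height $-\val n_j$ of $v_j$ varies with $\val A_{31}$. So a small change of $\val A_{31}$ destroys the alignment. In a suitable direction it splits the component into two simple crossings, and $v_j$ leaves its class.
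\end{remark}

\subsection{Separating the classes}

\begin{theorem}\label{thm:class}
If all $D_j$ are nonzero, then every bitangent class $S$ satisfies
\[
\mult_{\GW}(S)=2\HH+\sum_{j\,:\,v_j\in S}\big(\qf2-\qf{2D_j}\big).
\]
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the set consisting of the bitangents and the asymptotes. Put $\varphi_L=\mult_{\GW}(L)$ for a bitangent, and $\varphi_{T_j}=\qf{2D_j}-\qf2$. Both sides of the formula have rank four, by Theorem~\ref{thm:four}. So we must show that the $\varphi_L$ with $\Trop(L)\in S$ add up to zero in $\W(K)$.

Subdivide $\Gamma$ so that $\Gamma\cap\Trop(L)$ is a subcomplex for every $L\in\mathcal L$, and let $\mathcal E$ be the resulting finite set of open edges.

\smallskip\noindent\emph{Step 1: a point of $C$ for each edge.}
Give $K(\tau)$ the valuation
\[
\sum b_\nu\tau^\nu\longmapsto\min_\nu\,(\val b_\nu,\nu)\in\val(K^\times)\times\mathbb{Z},
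\]
for the lexicographic order, and let $K_1$ be its Henselization. For $L\in\mathcal L$, this valuation extends uniquely to $K_L(\tau)$, so $K_L\otimes_KK_1$ is the Henselization of $K_L(\tau)$. Henselization preserves the value group and the residue field. Hence every nonzero element of $K_L\otimes_KK_1$ is $\sim b\tau^\nu$ for some $b\in K_L^\times$ and a unique $\nu\in\mathbb{Z}$.

Let $e\in\mathcal E$ lie in the edge dual to the segment from $\chi$ to $\chi'$. Choose a point $(p_1,p_2)\in e$ with coordinates in the value group, which is dense in $\mathbb{R}$. Choose a basis $u,u'$ of $\mathbb{Z}^2$ with $u$ parallel to $e$ and $(\chi'-\chi)\cdot u'=1$. Substitute
\[
x=t^{-p_1}\tau^{u_1}w^{u_1'},\qquad y=t^{-p_2}\tau^{u_2}w^{u_2'}
\]
in $f$, and divide by the term indexed by $\chi$. The result is a Laurent polynomial in $w$ whose reduction is $1+aw$ for some $a\in k^\times$. By Hensel's lemma it has a root of valuation zero in $K_1$. This gives a point $P_e\in C(K_1)$. It is not algebraic over $K$, so it lies on no line of $\mathcal L$.

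For $L\in\mathcal L$ with equation $\ell$, define $\nu_e(L)\in\mathbb{Z}$ by
\[
\ell(P_e)\sim b\,\tau^{\nu_e(L)},\qquad b\in K_L^\times.
\]
If $e$ is disjoint from $\Trop(L)$, then one term of $\ell$ dominates at $P_e$. In that case $\nu_e(L)$ is the slope along $e$ of the function defining $\Trop(L)$.

\smallskip\noindent\emph{Step 2: the weights.}
Construct $K'$ like $K_1$, but with one variable $\tau_e$ for each $e\in\mathcal E$. It has residue field $k$ and value group $\val(K^\times)\times\mathbb{Z}^{\mathcal E}$. The substitutions $\tau\mapsto\tau_e$ and $\tau\mapsto\tau_e^2$ extend to embeddings of valued fields $K_1\to K'$. Let $B_e,B_e'\in C(K')$ be the two images of $P_e$. Then
\[
\ell(B_e)\,\ell(B_e')\sim b^2\tau_e^{3\nu_e(L)}\equiv\tau_e^{\nu_e(L)}.
\]
Apply Theorem~\ref{thm:weighted} over $K'$ to all these points. For $\nu\in\{0,1\}^{\mathcal E}$, write $\tau^\nu=\prod\tau_e^{\nu_e}$. Let $\Phi_\nu\in\W(K)$ be the sum of those $\varphi_L$ for which $(\nu_e(L))_e$ is congruent to $\nu$ modulo $2$. We obtain
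\[
\sum_\nu\qf{\tau^\nu}\,\Phi_\nu=0\quad\text{in }\W(K').
\]

\smallskip\noindent\emph{Step 3: each $\Phi_\nu$ is zero.}
This is Springer's argument. Represent $\Phi_\nu$ by an anisotropic diagonal form over $K$. Since the value group is $2$-divisible, we may take its entries to be units. Its reduction is anisotropic over $k$, by Hensel's lemma. So its value on a nonzero vector over $K'$ is nonzero, with valuation divisible by $2$. The nonzero values of the forms $\qf{\tau^\nu}\Phi_\nu$ for different $\nu$ thus have different valuations, and the orthogonal sum of these forms is anisotropic. As it vanishes in $\W(K')$, every $\Phi_\nu$ is zero.

\smallskip
If $\Trop(L)$ is not a tropical bitangent, then $L$ is an asymptote and $\varphi_L=0$, by Lemma~\ref{lem:asymptote}. The other lines occurring in a given $\Phi_\nu$ all tropicalize into one class, by Step~1 and Lemma~\ref{lem:parity}. Hence the sum of the $\varphi_L$ over $S$ is a sum of some of the $\Phi_\nu$, and it vanishes.
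\end{proof}

\subsection{The monomial formula}
Define a form of rank two by
\[
\theta_0=\begin{cases}
\HH&\text{if $\Lambda_0$ is not a tropical bitangent},\\
\qf2+\qf{-2D_0}&\text{if $\Lambda_0$ is a tropical bitangent and $\Lambda_1$ is not},\\
\qf2+\qf2&\text{if $\Lambda_0$ and $\Lambda_1$ are tropical bitangents}.
\end{cases}
\]
Define $\theta_3$ in the same way, with $\Lambda_3,\Lambda_2,D_3$ in place of $\Lambda_0,\Lambda_1,D_0$. For $j\in\{0,3\}$, put $\theta_j(S)=\theta_j$ if $v_j\in S$, and $\theta_j(S)=\HH$ otherwise.

\begin{theorem}\label{thm:main}
Suppose that $\Gamma$ is generic. Then all $D_j$ are nonzero, and every bitangent class $S$ satisfies
\[
\mult_{\GW}(S)=\theta_0(S)+\theta_3(S).
\]
This is a sum of four monomials in the $a_{ij}$, with coefficients in $\{\pm1,\pm2,6\}$, determined by $\Gamma$ and $S$. It equals $2\HH$ if $S$ contains neither $v_0$ nor $v_3$, and in particular if $S$ is compact. The total count is $12\HH+\theta_0+\theta_3$.
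\end{theorem}

\begin{proof}
The $D_j$ are nonzero by Lemma~\ref{lem:asymptote} and Proposition~\ref{prop:asymptote}(2), so Theorem~\ref{thm:class} applies. By Proposition~\ref{prop:asymptote}, a class containing $v_1$ also contains $v_0$, and then $\qf{2D_0}+\qf{2D_1}=\HH$. Hence, in all cases, the terms with $j\le1$ add up to $\theta_0(S)-\HH$. By symmetry, the terms with $j\ge2$ add up to $\theta_3(S)-\HH$. This proves the formula. The entries are monomials by Proposition~\ref{prop:asymptote}(2), and a compact class contains no $v_j$ by Proposition~\ref{prop:asymptote}(1). Summing over the seven classes gives the total.
\end{proof}

\begin{example}
Suppose that $v_0$ is the only $v_j$ in $S$, that $i_0=0$, and that $\Lambda_0$ crosses the edge dual to the segment from $(2,0)$ to $(0,1)$. Then \eqref{eq:mn} and \eqref{eq:D} give
\[
\mult_{\GW}(S)=\qf2+\qf{-2a_{01}a_{20}a_{30}a_{31}}+\HH.
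\]
This is the entry (CCaI) of the table in \cite[Appendix~A.3]{MPS}. Some other entries there differ from our formula. For instance, (YaIII) and (BBa) list the same monomial without the factor $2$. These differences do not affect the statement of \cite[Theorem~4.23]{MPS}.
\end{example}

\begin{example}[Residue characteristic three]\label{ex:three}
Condition (G2) cannot be dropped. Let $K=\mathbb{Q}_3(\sqrt{-1},3^{1/2^\infty})$, so that $k=\mathbb{F}_9$. Take $i_0=3$ and normalize as in the proof of Proposition~\ref{prop:asymptote}. Choose the valuations with $\val\epsilon=\val 3<\val\delta$, and otherwise general. The conditions in \cite{MPS} are invariant under scaling $\Gamma$, so this curve is generic in their sense.

Compare the quartics with $\epsilon=3$ and $\epsilon=3\sqrt{-1}$, keeping the other coefficients fixed. Their initials have the same square classes, because $\sqrt{-1}$ is a square in $\mathbb{F}_9$. By \eqref{eq:three}, the square class of $D_0$ is that of $1$ in the first case and that of $-1-\sqrt{-1}$ in the second. The latter is not a square in $\mathbb{F}_9$. Since $i_1=i_2=i_3=3$, the classes of $D_1,D_2,D_3$ are the same for both quartics, by Lemma~\ref{lem:asymptote} and \eqref{eq:D}. So the total counts differ, by Theorem~\ref{thm:class}. We note that the lifting result \cite[Proposition~3.13]{MPS} assumes $\operatorname{char}k\neq3$.
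\end{example}

\section{The real signed count}\label{sec:real}

Over $K=\mathbb{R}\{\!\{t\}\!\}$, the signed count of bitangents is the signature of the $\mathbb{A}^1$-enumerative count. For arbitrary real quartics it lies in $\{0,2,4,6,8\}$ \cite{LV21,KM23}. We recover the sharper statement of \cite[Theorem~5.2]{MPS} for generic tropicalizations, and see that our criterion for $2\HH$ is the best one that depends only on $\Gamma$ and $S$.

\begin{corollary}
Let $K=\mathbb{R}\{\!\{t\}\!\}$ and let $\Gamma$ be generic. Then the signed count is $0$, $2$, or $4$. If a class $S$ contains some $v_j$, then $\mult_{\GW}(S)\ne2\HH$ for a suitable choice of the signs of the $a_{ij}$.
\end{corollary}

\begin{proof}
Each of $\theta_0$ and $\theta_3$ has signature $0$ or $2$, so the first claim follows from Theorem~\ref{thm:main}. For the second, we may assume that $v_0\in S$, by symmetry and Proposition~\ref{prop:asymptote}(1). Either $D_0\equiv-3$, or \eqref{eq:D} holds and we can make $D_0$ negative by choosing the sign of $a_{0\beta}$. Then $\theta_0(S)$ has signature $2$, and $\mult_{\GW}(S)$ has positive signature.
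\end{proof}

\end{document}
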